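\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\i{\mathrm{i}}
\def\dd{\mathrm{d}}
\def\a{\alpha}
\def\g{\gamma}
\def\k{\kappa}
\def\l{\lambda}
\def\s{\sigma}
\def\ve{\varepsilon}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\EE{\mathbb E}
\def\SS{\mathbb S}
\def\CR{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A positive formula for the dihedral intertwining operator]{A positive integral formula for the intertwining operator of every dihedral group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Intertwining operator, Dunkl operators, dihedral group, hyperbolic polynomial, Dirichlet measure}
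\subjclass[2020]{33C52, 44A20; Secondary 33C45, 44A12}

\begin{abstract}
For every dihedral group and every nonnegative multiplicity function, we write Dunkl's intertwining operator as an explicit finite dimensional integral with a nonnegative weight. The formula applies to all continuous functions, whereas Xu's simplex formula treats one parameter and functions of the coordinate along a mirror. The weight comes from a positivity theorem for negative powers of hyperbolic forms in three variables. When the sum of the two parameters exceeds $3/2$, we give a second formula in which all weights are elementary.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite reflection group on $\RR^d$ with positive roots $R_+$, reflections $\s_v$ and an invariant multiplicity function $\k\ge0$. Its Dunkl operators \cite{D89} are
$$
 D_if(x)=\partial_if(x)+\sum_{v\in R_+}\k_v\frac{f(x)-f(\s_vx)}{\la x,v\ra}v_i,\qquad 1\le i\le d.
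$$
The intertwining operator is the unique linear map $V$ on polynomials that preserves homogeneous degree and satisfies $V1=1$ and $D_iV=V\partial_i$. R\"osler \cite{R} proved that $Vf(x)$ is the integral of $f$ against a compactly supported probability measure, which defines $Vf$ for continuous $f$. Her proof does not exhibit the measure.

In the plane, explicit formulas are known for $\ZZ_2^2$ \cite{DX} and for $S_3$ \cite{D95,Am}. For the group of the square, Dunkl \cite{D07} found a formula for equal parameters whose positivity is not evident. Amri and Demni \cite{AD} found a positive density for the generalized Bessel function of that group when the parameters have sum greater than $1/2$, and passed to the Dunkl kernel by the shift principle.

For a general dihedral group with one parameter, Xu \cite{X} expressed $V[f(\la\cdot,y\ra)]$ as an integral over a simplex when $y$ lies on a mirror, and left the full formula open. De Bie and Lian \cite{DL} obtained the Dunkl kernel $V[e^{\la\cdot,y\ra}]$ for all $y$ and all parameters; see also \cite{CDL,DD}. The exponent in their integral is not linear in $y$, so it does not display the measure. They also gave an oscillatory Fourier integral for $V$, and remarked that it is unclear whether this can be put in R\"osler's form. Recently Jiang, Jing, Liu and Wang \cite{JJLW} identified the measure, for every reflection group, as the law of a discounted average along the entire infinite path of a Markov chain. This determines its support and null sets, but it is not a finite dimensional formula.

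We give such a formula, with a visibly nonnegative weight, for all dihedral groups and all parameters. Identify $\RR^2$ with $\CC$, so that $\la x,y\ra=\Re (x\bar y)$. Let
$$
 k\ge2,\quad \l>0,\quad \mu\ge0,\qquad a:=\l+\mu,\quad \g:=ka,\quad \omega:=e^{2\pi\i/k}.
$$
Let $\CR$ be the set of reflections in the dihedral group $I_{2k}$. We put $\k_\s=\l$ for the $k$ reflections $x\mapsto\omega^j\bar x$, and $\k_\s=\mu$ for the $k$ reflections $x\mapsto e^{\pi\i/k}\omega^j\bar x$. The choice $\mu=0$ gives the group $I_k$ with one parameter. Up to a rotation this covers all cases except $\k=0$ and the classical case $\ZZ_2^2$. Since $Vf(rx)=V[f(r\,\cdot)](x)$, we assume that $|x|=1$.

We need three ingredients. The first is the Dirichlet measure. For $g=(g_0,\dots,g_n)$ with $g_j>0$, let $\nu_g$ be the probability measure with density proportional to $\prod_j u_j^{g_j-1}$ on the simplex
$$
 T^n:=\{(u_0,\dots,u_n):u_j\ge0,\ u_0+\dots+u_n=1\}.
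$$
We allow $g_0=0$, which means that $u_0=0$.

The second is a family of forms of degree $k$ in $(t,y)\in\RR\times\RR^2$, defined through the Chebyshev polynomial $T_k$ by
\begin{equation}\label{eq:Pc}
 P_c(t,y):=2^{1-k}\big(|y|^kT_k(t/|y|)-\la c,y^k\ra\big),\qquad c\in\CC,\quad |c|\le1,
\end{equation}
together with a measure on the parameter $c$. Let $w_\l$ be the probability measure proportional to $(1-v^2)^{\l-1}\dd v$ on $[-1,1]$, and let $w_0=\frac12(\delta_1+\delta_{-1})$. For $z=z_1+\i z_2$ with $|z|=1$, define a probability measure $\beta_z$ by
\begin{equation}\label{eq:beta}
 \int\phi\,\dd\beta_z:=\iint\phi(uz_1+\i vz_2)\,\frac{\l(1+u)(1-v)+\mu(1-u)(1+v)}{a}\,\dd w_\mu(u)\,\dd w_\l(v).
\end{equation}

The third is a weight function on the plane. Call a real form $P(t,y)$ of degree $k$ \emph{hyperbolic} if it is monic in $t$ and its zeros $t_1(y)\le\dots\le t_k(y)$ are real for all $y\in\RR^2$. Call it \emph{strictly hyperbolic} if, in addition, these zeros are distinct for $y\ne0$. Let $P$ be strictly hyperbolic, let $p\in\RR^2$ be such that $P(\la p,y\ra,y)\not\equiv0$, and let $0<b<2$. For $\xi=p+\rho e$ with $\rho>0$ and $|e|=1$, put
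$$
 y_s:=(1+\i s)e,\qquad Q(s):=P(\la\xi,y_s\ra,y_s),\qquad s\in\RR.
$$
For almost every $\xi$, the real polynomial $Q$ factors as $L(s-r_1)\cdots(s-r_k)$ with $L\neq0$ and distinct $r_j\in\CC$. Let $J_+$ consist of those $j$ for which either $\Im r_j>0$, or $r_j$ is real and
$$
 Q'(r_j)\,(\partial_tP)(\la\xi,y_{r_j}\ra,y_{r_j})<0,
$$
and let $J_-$ consist of the other indices. On the product of two simplices
$$
 \Delta_\xi:=\Big\{u\in[0,1]^k:\sum_{j\in J_+}u_j=\sum_{j\in J_-}u_j=1\Big\}
 \qquad\text{put}\qquad
 \zeta(u):=\sum_{j\in J_+}u_jr_j-\sum_{j\in J_-}u_jr_j .
$$
Evidently $\Im\zeta(u)\ge0$. On the closed upper half plane, the function
$$
 h_b(re^{\i\theta}):=r^{1-b}\,\frac{\sin((b-1)\theta)}{b-1},\qquad r>0,\quad 0\le\theta\le\pi,
$$
with $h_1(re^{\i\theta})=\theta$, is nonnegative. We define
\begin{equation}\label{eq:Omega}
 \Omega^b_{P,p}(\xi):=\frac{\Gamma(b)}{\pi\,\Gamma(b/k)^k}\,\rho^{b-2}|L|^{-b/k}\int_{\Delta_\xi}h_b(\zeta(u))\prod_{j=1}^ku_j^{b/k-1}\,\dd u\ \ge\ 0 .
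\end{equation}
Here $\dd u$ is Lebesgue measure in the coordinates that remain after one $u_j$ is dropped from each group, and the integral is zero if $J_+$ or $J_-$ is empty.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $k\ge2$, $\l>0$ and $\mu\ge0$. Put $n=\lfloor\g/2\rfloor+1$ and $b=\g/n$, and set $\k_1=1$ for the identity element. Let $f$ be continuous on $\RR^2$ and $|x|=1$. If $\mu>0$ or $x^k\notin\RR$, then
\begin{equation}\label{eq:main}
 Vf(x)=\frac1{\g+1}\sum_{\s\in\CR\cup\{1\}}\k_\s\int_0^1\!\!\int M_{(1-s)x+s\s x,\,c}f\ \dd\beta_{(\s x)^k}(c)\,\dd s,
\end{equation}
where, with $g=(\g+2-2n,2,\dots,2)$,
$$
 M_{p,c}f:=\int_{T^n}\int_{(\RR^2)^n}f(u_0p+u_1\xi_1+\dots+u_n\xi_n)\prod_{j=1}^n\Omega^b_{P_c,p}(\xi_j)\,\dd\xi_j\ \dd\nu_g(u).
$$
In the remaining case, $\mu=0$ and $x^k\in\RR$,
\begin{equation}\label{eq:mirror}
 Vf(x)=\int_{T^{k-1}}f\Big(x\sum_{j=0}^{k-1}\omega^ju_j\Big)\dd\nu_{(\l+1,\l,\dots,\l)}(u).
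\end{equation}
\end{thm}

Formula \eqref{eq:mirror} is the known counterpart of Xu's formula with $x$ on a mirror \cite{X,DL}; the new part is \eqref{eq:main}. For the group of the square, $k=2$, the set $\Delta_\xi$ has at most one point and the weight is elementary. For larger parameters, elementary weights are available for every $k$. For $|c|\le1$ and $v=(v_0,\dots,v_{k-1})\in\CC^k$, let
$$
 q_c(v):=d_c\,\bar v_0v_1+\sum_{j=1}^{k-2}\bar v_jv_{j+1}+\frac c{d_c}\,\bar v_{k-1}v_0,\qquad d_c:=\big(1+\sqrt{1-|c|^2}\big)^{1/2}.
$$

\begin{thm}\label{thm:elem}
Let $a=\l+\mu>3/2$ and $N=\lfloor k/2\rfloor$. Let $g=(1,k+a-1,a_1,\dots,a_N)$, where $a_j=2a-2$ for $j<k/2$, and $a_{k/2}=a-1$ if $k$ is even. Then, for continuous $f$ and $|x|=1$,
\begin{align*}
 Vf(x)=C\int\!\!\int_{T^{N+1}}\!\int_{\SS^{2k-1}}\!\int_{B^N}&f\Big(u_0x+u_1q_c(v)+\sum_{j=1}^Nu_{j+1}\cos\big(\tfrac{j\pi}k\big)\eta_j\Big)\\
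 &\times|v_0|^{2a-2}\prod_{j=1}^N(1-|\eta_j|^2)^{a-\frac52}\,\dd\eta\,\dd v\,\dd\nu_g(u)\,\dd\beta_{x^k}(c),
\end{align*}
where $B$ is the unit disk, $\SS^{2k-1}$ is the unit sphere of $\CC^k$, and $C$ is determined by $V1=1$.
\end{thm}

The proofs start from Dunkl's Poisson kernel \cite{D89b}, which expresses a Stieltjes transform of the measure as an average of the functions $P_c^{-a}$. For small $a$ these need not be transforms of positive measures; for $k=2$ this is the classical restriction $a\ge1/2$ for Riesz measures on the Lorentz cone (see \cite{SS}). We show that the reciprocal square of a linear form restores positivity, and that the transform of the intertwining measure supplies such a factor after one differentiation. The first of these facts was suggested by Hein\"avaara's tracial joint spectral measure \cite{H}, which concerns the logarithm of a hyperbolic form in place of its powers. Our method is specific to rank two. For $k\ge3$ and small parameters, we do not know whether the zeros $r_j$ can be eliminated from the weight.

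Section 2 computes the Stieltjes transforms, and Section 3 proves the positivity theorem for hyperbolic forms. The two theorems above are proved in Section 4. In Section 5 we recover Xu's formula and record a product formula for the sieved Gegenbauer polynomials.

\section{Dihedral symmetry and Stieltjes transforms}

\subsection{Stieltjes transforms}
We write $\ell_\xi=\ell_\xi(t,y):=t-\la\xi,y\ra$, and use principal branches for powers. A compactly supported probability measure $\Lambda$ on $\RR^2$ is said to have \emph{transform $\Phi$ of order $g>0$} if
$$
 \int\ell_\xi(t,y)^{-g}\,\dd\Lambda(\xi)=\Phi(t,y)
$$
for every $y\in\RR^2$ and all large $t$. The coefficients of the expansion in $1/t$ are nonzero multiples of $\int\la\xi,y\ra^m\dd\Lambda$. Hence the transform of any one order determines $\Lambda$.

We use repeatedly the classical identity (see \cite{X15})
\begin{equation}\label{eq:Dir}
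 \prod_{j=0}^nA_j^{-g_j}=\int_{T^n}\Big(\sum_{j=0}^nu_jA_j\Big)^{-(g_0+\dots+g_n)}\dd\nu_g(u).
\end{equation}
It holds for positive $A_j$ and, by analytic continuation, when the $A_j$ all lie in the upper half plane or all lie in the lower half plane. It implies the following at once.

\begin{lem}\label{lem:product}
If $\Lambda_j$ has transform $\Phi_j$ of order $g_j$ for $0\le j\le n$, then the image of $\nu_g\otimes\Lambda_0\otimes\dots\otimes\Lambda_n$ under $(u,\xi_0,\dots,\xi_n)\mapsto\sum_ju_j\xi_j$ has transform $\Phi_0\cdots\Phi_n$ of order $g_0+\dots+g_n$.
\end{lem}

\subsection{The transform of the intertwining measure}
Fix $y$, and put
$$
 E_m(x):=V[\la\cdot,y\ra^m](x),\qquad G_g(x):=V[(t-\la\cdot,y\ra)^{-g}](x)=\sum_{m=0}^\infty\frac{(g)_m}{m!}E_m(x)\,t^{-g-m}.
$$
Then $-\partial_tG_g=gG_{g+1}$. The next lemma restates the standard radial recursion for the Dunkl kernel. It holds for every reflection group with total multiplicity $\g=\sum_\s\k_\s>0$, the sum being over the reflections.

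\begin{lem}\label{lem:radial}
On each orbit of the group, $G=G_\g$ is the only family of series of the form $G(x)=t^{-\g}(1+\sum_{m\ge1}c_m(x)t^{-m})$ that satisfies
\begin{equation}\label{eq:radial}
 -\ell_x\,\partial_tG(x)=\sum_\s\k_\s G(\s x).
\end{equation}
\end{lem}

\begin{proof}
Applying $\sum_ix_iD_i$ to $E_m$ and using $D_iV=V\partial_i$, we obtain
$$
 (m+\g)E_m(x)-\sum_\s\k_\s E_m(\s x)=m\la x,y\ra E_{m-1}(x).
$$
Multiplied by $(\g)_m/m!$, this is the coefficient of $t^{-\g-m}$ in \eqref{eq:radial}. For $m\ge1$ the operator on the left is injective on functions on the orbit, as is seen at a point of maximal modulus. This gives uniqueness.
\end{proof}

We return to the dihedral group. For $y\ne0$, the zeros of $P_c(\cdot,y)$ are
\begin{equation}\label{eq:zeros}
 |y|\cos\frac{\psi+2\pi j}k,\quad 1\le j\le k,\qquad\text{where}\quad\cos\psi=\frac{\la c,y^k\ra}{|y|^k}.
\end{equation}
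Thus $P_c$ is hyperbolic, and strictly so if $|c|<1$. Moreover,
\begin{equation}\label{eq:factor}
 P_{x^k}=\prod_{j=0}^{k-1}\ell_{\omega^jx}\qquad\text{for }|x|=1.
\end{equation}

\begin{prop}\label{prop:transform}
For $|x|=1$ and $t>|y|$, let $F(x):=\int P_c(t,y)^{-a}\,\dd\beta_{x^k}(c)$. Then
\begin{align}
 G_{\g+1}(x)&=\ell_x^{-1}F(x),\label{eq:G1}\\
 G_{\g+2}(x)&=\frac1{\g+1}\sum_{\s\in\CR\cup\{1\}}\k_\s\,\ell_x^{-1}\ell_{\s x}^{-1}F(\s x).\label{eq:G2}
\end{align}
\end{prop}

Identity \eqref{eq:G1} is a form of Dunkl's Poisson kernel \cite{D89b}; compare \cite{CDL,DL}. We include a proof, which yields \eqref{eq:G2} as well.

\begin{proof}
Consider the group $\ZZ_2^2$ with multiplicity $\l$ for $z\mapsto\bar z$ and $\mu$ for $z\mapsto-\bar z$. Its intertwining operator is \cite{DX}
$$
 V_0\phi(z)=\iint\phi(uz_1+\i vz_2)(1+u)(1+v)\,\dd w_\mu(u)\,\dd w_\l(v).
$$
Let $A(z):=V_0[c\mapsto P_c^{-a}](z)$ and $z=x^k$. By \eqref{eq:beta},
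\begin{equation}\label{eq:FA}
 aF(x)=\l A(\bar z)+\mu A(-\bar z).
\end{equation}
We apply Lemma \ref{lem:radial} to $V_0$, whose total multiplicity is $a$, with $|y|^kT_k(t/|y|)$ and $y^k$ in the roles of $t$ and $y$. By the chain rule, \eqref{eq:factor} and $F(\omega x)=F(x)$,
$$
 -\partial_tA(x^k)=aF(x)\,\frac{\partial_tP_{x^k}}{P_{x^k}}=a\sum_{j=0}^{k-1}\ell_{\omega^jx}^{-1}F(\omega^jx).
$$
Use this at the points $\bar x$ and $e^{\pi\i/k}\bar x$, whose $k$-th powers are $\bar z$ and $-\bar z$. By \eqref{eq:FA},
\begin{equation}\label{eq:dF}
 -\partial_tF(x)=\sum_{\s\in\CR}\k_\s\,\ell_{\s x}^{-1}F(\s x).
\end{equation}
The function $G(x):=\g\int_t^\infty\ell_x^{-1}F(x)\,\dd t$ is a series of the form required in Lemma \ref{lem:radial}. Integrating \eqref{eq:dF} gives
$$
 \sum_{\s\in\CR}\k_\s G(\s x)=\g F(x)=-\ell_x\partial_tG(x).
$$
Hence $G=G_\g$. One differentiation in $t$ gives \eqref{eq:G1}. A second one, together with \eqref{eq:dF}, gives \eqref{eq:G2}.
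\end{proof}

\section{Negative powers of hyperbolic forms}

This section is independent of Dunkl operators. Its goal is the following theorem.

\begin{thm}\label{thm:hyp}
Let $P$ be strictly hyperbolic of degree $k\ge2$, let $p\in\RR^2$ satisfy $P(\la p,y\ra,y)\not\equiv0$, and let $0<b<2$. Then $\Omega^b_{P,p}$ is a probability density. It is supported in the set of $\xi$ such that $\la\xi,y\ra\le\max\{\la p,y\ra,t_k(y)\}$ for all $y$, and for large $t$
$$
 \int_{\RR^2}\ell_\xi^{-2}\,\Omega^b_{P,p}(\xi)\,\dd\xi=\ell_p^{\,b-2}P^{-b/k}.
$$
\end{thm}

For example, let $P=t^2-|y|^2$ and $p=0$. For $|\xi|<1$ we have $\zeta=2\i\sqrt{1-|\xi|^2}$, and for $|\xi|>1$ we have $\zeta>0$. So the density is a multiple of $|\xi|^{b-2}(1-|\xi|^2)^{(1-b)/2}$ on the unit disk.

For a hyperbolic form $H$, real $y$ and $\Im t>0$, the power $H^{-g}$ will mean $\prod_j(t-t_j(y))^{-g}$. We need two lemmas. The first is the source of positivity.

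\begin{lem}\label{lem:line}
Let $H_1,\dots,H_m$ be hyperbolic forms, let $g_i>0$, and put $\Phi=\prod_iH_i^{-g_i}$. Assume that $g:=\sum_ig_i\deg H_i$ lies in $(1,2]$. Consider a line
$$
 X(s)=(\tau+st',\,y+sy'),\qquad \Im\tau>0,\quad t'\in\RR,\quad y,y'\in\RR^2,
$$
with $H_i(t',y')\ne0$ for all $i$. The polynomials $H_i(X(s))$ have no real zeros. Give each zero of $H_i(X(s))$, repeated according to multiplicity, the weight $g_i$. Let $\a_+$ and $\a_-$ be the total weights in the upper and the lower half plane. Let $\zeta_+$ and $\zeta_-$ be independent random convex combinations of the zeros in these half planes, whose coefficients have the Dirichlet distributions with these weights. Then
$$
 -\Re\int_\RR\Phi(X(s))\,\dd s=\frac{2\pi\,\Gamma(g)}{\Gamma(\a_+)\Gamma(\a_-)}\prod_i|H_i(t',y')|^{-g_i}\ \EE\,h_g(\zeta_+-\zeta_-)\ \ge0,
$$
where $h_g$ is given by the same formula for $g=2$, and the right side is zero if $\a_+\a_-=0$.
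\end{lem}

\begin{proof}
There are no real zeros because $H_i$ is hyperbolic and $\Im\tau>0$. Hence the number of zeros of $H_i(X(s))$ in the upper half plane does not depend on $\tau$. As $\tau\to\i\infty$, the zeros are asymptotic to $\tau/(t_j(y')-t')$, where $t_j(y')$ are the zeros of $H_i(\cdot,y')$. So this number equals the number of $j$ with $t_j(y')>t'$. As $s\to+\infty$, the argument of $\tau+st'-t_j(y+sy')$ tends to $\pi$ for these $j$, and to $0$ for the others. Comparing continuous branches on $\RR$ and then using \eqref{eq:Dir}, we obtain
$$
 \Phi(X(s))=Ke^{-\i\pi\a_+}\prod_r(s-r)^{-g(r)}=Ke^{-\i\pi\a_+}\,\EE\big[(s-\zeta_+)^{-\a_+}(s-\zeta_-)^{-\a_-}\big],
$$
where $K=\prod_i|H_i(t',y')|^{-g_i}$ and $g(r)$ is the weight of the zero $r$.

If $\a_+\a_-=0$, the integral vanishes by Cauchy's theorem. Otherwise we write
$$
 (s-\zeta_\pm)^{-\a_\pm}=e^{\pm\i\pi\a_\pm/2}\big(\pm\i(s-\zeta_\pm)\big)^{-\a_\pm}
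$$
and apply Cauchy's beta integral
$$
 \int_\RR(A+\i s)^{-\a_+}(B-\i s)^{-\a_-}\dd s=\frac{2\pi\,\Gamma(g-1)}{\Gamma(\a_+)\Gamma(\a_-)}(A+B)^{1-g},\qquad\Re A,\Re B>0,
$$
with $A=-\i\zeta_+$ and $B=\i\zeta_-$. The phases multiply to
$e^{-\i\pi\a_+}e^{\i\pi(\a_+-\a_-)/2}e^{\i\pi(g-1)/2}=-\i$. Therefore
$$
 \int_\RR\Phi(X(s))\,\dd s=-\frac{2\pi\i\,K\,\Gamma(g-1)}{\Gamma(\a_+)\Gamma(\a_-)}\,\EE(\zeta_+-\zeta_-)^{1-g}.
$$
The result follows from $-\Im\zeta^{1-g}=(g-1)h_g(\zeta)$ for $\Im\zeta>0$.
\end{proof}

\begin{lem}\label{lem:small}
Let $r_1,\dots,r_k\in\CC$ satisfy $|r_j|\le R$ and $|r_i-r_j|\ge d>0$ for $i\ne j$. Split them into two nonempty groups. Let $\zeta_\pm$ be independent Dirichlet convex combinations of the two groups, with all weights equal to $g>0$. Then, for all $\eta>0$,
$$
 \operatorname{Prob}(|\zeta_+-\zeta_-|<\eta)\le C\eta,\qquad C=C(k,g,R,d).
$$
\end{lem}

\begin{proof}
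We may assume that $\eta<d/2$. Let $\theta=d/(8R)$. If both coefficient vectors have a coordinate at least $1-\theta$, then $|\zeta_+-\zeta_-|\ge d/2$. Otherwise one of them has two coordinates $u_i,u_j\ge\theta/k$. Fix such a pair $i,j$ and condition on all the other coordinates. The ratio $u_i/(u_i+u_j)$ has a beta distribution. On the event considered it lies in $[\theta/k,1-\theta/k]$, where its density is bounded. Moreover, $\zeta_+-\zeta_-$ is an affine function of this ratio, with slope of modulus at least $2\theta d/k$. Summing over the pairs proves the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Replacing $P$ by $P(t+\la p,y\ra,y)$, we may assume that $p=0$. After a rotation we may also assume that $P(0,(0,1))\ne0$. Put $t_0(y)=0$, $g_0=2-b$ and $g_j=b/k$ for $1\le j\le k$, so that
$$
 \Phi(t,y):=t^{b-2}P(t,y)^{-b/k}=\prod_{j=0}^k(t-t_j(y))^{-g_j},\qquad\sum_{j=0}^kg_j=2.
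$$
The numbers $\tau_j:=t_j((0,1))$, $0\le j\le k$, are distinct.

\medskip\noindent
{\it Step 1. There is a probability measure with transform $\Phi$.}
Let $Y_y=\sum_ju_jt_j(y)$, where $u$ has the law $\nu_g$. By \eqref{eq:Dir}, $\Phi(t,y)=\EE(t-Y_y)^{-2}$ for $\Im t>0$ and for large real $t$. For real $r$, the variables $Y_{ry}$ and $rY_y$ have the same law. The function $\chi(y):=\EE e^{\i Y_y}$ is bounded and continuous, and $\chi(0)=1$. Let $\Lambda$ be the tempered distribution with Fourier transform $\la\Lambda,e^{\i\la\cdot,y\ra}\ra=\chi(y)$.

For $\ve,\delta>0$, the inverse Fourier transform of $\chi(y)e^{-\ve|y_1|-\delta|y_2|}$ is an absolutely convergent integral, in which the half planes $y_1<0$ and $y_1>0$ give conjugate contributions. Substitute $y=-r(1,s)$ with $r>0$, and use $\int_0^\infty re^{\i rw}\dd r=-w^{-2}$ for $\Im w>0$. We find that this inverse transform is
\begin{equation}\label{eq:epsdelta}
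 -\frac1{2\pi^2}\Re\int_\RR\Phi\big(\xi_1+\xi_2s+\i(\ve+\delta|s|),(1,s)\big)\,\dd s.
\end{equation}
The functions $t_j$ are positively homogeneous, and smooth away from $0$. So the numbers $t_j((1,s))$, $j\ge1$, are equal to $s\tau_j+O(1)$ up to their order. Consequently, for fixed $\ve$ and for $\xi$ in a compact set, the integrand is bounded, uniformly in $\delta$, by
$$
 C\prod_{j=0}^k(1+|s|\,|\xi_2-\tau_j|)^{-g_j}.
$$
For $\xi_2$ near $\tau_j$, this is at most $C(|s|\,|\xi_2-\tau_j|)^{-\eta}(1+|s|)^{g_j-2}$ for any $\eta\in[0,g_j]$. Since $g_j<2$, we can choose $\eta$ with $g_j-1<\eta<1$. The bound is then integrable over $s\in\RR$ and $\xi$ in the compact set.

We may therefore let $\delta\to0$ in \eqref{eq:epsdelta}. The inverse Fourier transform of $\chi(y)e^{-\ve|y_1|}$ is the locally integrable function
\begin{equation}\label{eq:eps}
 \Lambda_\ve(\xi)=-\frac1{2\pi^2}\Re\int_\RR\Phi\big(\xi_1+\i\ve+\xi_2s,(1,s)\big)\,\dd s,\qquad\xi_2\notin\{\tau_0,\dots,\tau_k\}.
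\end{equation}
Lemma \ref{lem:line}, applied to the forms $t$ and $P$ with $g=2$, shows that $\Lambda_\ve\ge0$. Letting $\ve\to0$, we conclude that $\Lambda$ is a positive measure. Its Fourier transform is $\chi$, so it is a probability measure under which $\la\xi,y\ra$ has the law of $Y_y$. Hence $\Lambda$ has the stated support, and it has transform $\Phi$ of order $2$. Note also that $\Lambda_\ve$ is the convolution of $\Lambda$ with the Poisson kernel in the variable $\xi_1$.

\medskip\noindent
{\it Step 2. The exceptional set has no mass.}
Let $Z$ be the set of $\xi$ for which the binary form $y\mapsto\la\xi,y\ra P(\la\xi,y\ra,y)$ has a repeated linear factor over $\CC$ or vanishes at $y=(0,1)$. The form $tP$ is square free, so a generic line meets the curve $tP=0$ in $k+1$ distinct points. Hence $Z$ is the zero set of a nonzero polynomial. It contains finitely many horizontal lines, among them the lines $\xi_2=\tau_j$. These have $\Lambda$-measure zero, because $Y_{(0,1)}$ has no atoms.

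Let $K\subset Z$ be a compact set that meets none of these horizontal lines, and let $K_\ve=K+[-\ve,\ve]\times\{0\}$. Every horizontal line meets $K$ in a bounded number of points, so $K_\ve$ has area $O(\ve)$. The Poisson kernel gives mass $1/2$ to $[-\ve,\ve]$. Therefore
$$
 \Lambda(K)\le2\int_{K_\ve}\Lambda_\ve(\xi)\,\dd\xi\le C\ve\sup_{K_\ve}\Lambda_\ve .
$$
For a suitable $s_0$, the part $|s|\ge s_0$ of the integral \eqref{eq:eps} is bounded uniformly on $K_\ve$. For $|s|\le s_0$, the zeros $t_1,\dots,t_k$ at $(1,s)$ are uniformly separated, so $|P|^{-b/k}\le C\ve^{-b/k}$ on the line of integration. Since $\xi_2$ is bounded away from $0$,
$$
 \int_{-s_0}^{s_0}|\xi_1+\xi_2s+\i\ve|^{b-2}\dd s\le C\big(\ve^{b-1}+\log(1/\ve)\big).
$$
Thus $\Lambda(K)\le C(\ve^{b-b/k}+\ve^{1-b/k}\log(1/\ve))$. This tends to $0$ with $\ve$, because $k\ge2>b$. Hence $\Lambda(Z)=0$.

\medskip\noindent
{\it Step 3. The density exists off $Z$ and is analytic in $b$.}
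Let $\xi\notin Z$, and consider the zeros in $s$ of $tP$ on the line in \eqref{eq:eps}. They are simple at $\ve=0$, they depend continuously on $(\xi,\ve)$, and none of them is real for $\ve>0$. So a zero that is real at $\ve=0$ lies in one fixed open half plane for all small $\ve>0$ and all nearby $\xi$.

Deform the path in \eqref{eq:eps} so that it passes each such zero along a small semicircle in the opposite half plane. On the new path the integrand is $\exp((b-2)\log t-\frac bk\log P)$, with both logarithms continued along the path. It converges uniformly as $\ve\to0$, and it is uniformly $O(|s|^{-2})$ at infinity. Hence $\Lambda_\ve$ converges locally uniformly off $Z$ to a function $W_b$. For fixed $\xi$, the limiting contour integral is an entire function of $b$, so $W_b(\xi)$ is real analytic for $0<b<2$. By Step 2, $\dd\Lambda=W_b(\xi)\,\dd\xi$.

\medskip\noindent
{\it Step 4. The density equals \eqref{eq:Omega}.}
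Fix $\xi=\rho e\notin Z$, and assume first that $1<b<2$. Then all $g_j<1$, and dominated convergence in \eqref{eq:eps} gives
$$
 W_b(\xi)=-\frac1{2\pi^2}\int_\RR\phi((1,s))\,\dd s,\qquad\phi(y):=\Re\Phi(\la\xi,y\ra+\i0,y).
$$
Here $\phi=|\Phi|\cos\pi w$, where $w$ is the sum of the $g_j$ over those $j$ with $t_j(y)>\la\xi,y\ra$. Replacing $y$ by $-y$ changes $w$ into $2-w$. So $\phi$ is even and homogeneous of degree $-2$. Its integral over any line at distance $1$ from the origin therefore equals its integral over a half of the unit circle.

We use the line $y_s=(1+\i s)e$, on which $\la\xi,y_s\ra=\rho$. Since $\xi\notin Z$, the polynomial $Q(s)=P(\rho,y_s)$ has degree $k$ and simple zeros. By dominated convergence again,
$$
 W_b(\xi)=-\frac{\rho^{b-2}}{2\pi^2}\lim_{\ve\to0}\Re\int_\RR P(\rho+\i\ve,y_s)^{-b/k}\,\dd s .
$$
Let $r_j(\ve)$ be the zero of $P(\rho+\i\ve,y_s)$ that tends to $r_j$. If $r_j$ is real, then $r_j'(0)=-\i\,\partial_tP/Q'(r_j)$, which is nonzero by strict hyperbolicity. Hence, for small $\ve>0$, the zero $r_j(\ve)$ lies in the upper half plane exactly when $j\in J_+$.

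Now apply Lemma \ref{lem:line} with $g=b$. We have $0\le h_b(\zeta)\le\pi|\zeta|^{1-b}$ and $b-1<1$, so Lemma \ref{lem:small} shows that the variables $h_b(\zeta_+-\zeta_-)$ are uniformly integrable as $\ve\to0$. It also shows that $\zeta_+\ne\zeta_-$ almost surely at $\ve=0$. We obtain
$$
 W_b(\xi)=\frac{\Gamma(b)}{\pi\,\Gamma(\a_+)\Gamma(\a_-)}\,\rho^{b-2}|L|^{-b/k}\,\EE\,h_b(\zeta(u)),\qquad\a_\pm=\frac{b\,|J_\pm|}k .
$$
The two Dirichlet densities contribute the constant $\Gamma(\a_+)\Gamma(\a_-)/\Gamma(b/k)^k$. Hence $W_b(\xi)=\Omega^b_{P,0}(\xi)$ for $1<b<2$.

Finally, suppose that $b$ lies in a compact subset of the strip $0<b_0\le\Re b\le b_1<2$. Then the integrand in \eqref{eq:Omega} is bounded by $C(1+|\zeta(u)|^{1-b_1})\prod_ju_j^{b_0/k-1}$, which is integrable by Lemma \ref{lem:small}. So \eqref{eq:Omega} is holomorphic for $0<\Re b<2$. By Step 3, the identity $W_b(\xi)=\Omega^b_{P,0}(\xi)$ extends to all $b\in(0,2)$.
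\end{proof}

As $b\to0$, the function $(k/b)\Omega^b_{P,0}$ tends to $(2\pi\rho^2)^{-1}\sum_j|\Im r_j|$. For $P=\det(t-y_1A-y_2B)$ with Hermitian $A$ and $B$, this is the density found by Hein\"avaara \cite[Theorem 1.7]{H}; see \cite{Z} for a construction of his measure directly from the form. The exponent $-1$ of such a determinant corresponds to the numerical measure of Gallay and Serre \cite{GS}. Positivity for sufficiently large negative powers of hyperbolic forms, in any number of variables, is due to Wei \cite{W}. For Theorem \ref{thm:main} it is essential that the exponent $b/k$ can be arbitrarily small.

\section{The intertwining operator}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $\mu>0$ or $x^k\notin\RR$. By \eqref{eq:beta}, each measure $\beta_{(\s x)^k}$ with $\k_\s\ne0$ is carried by the open disk $|c|<1$, where $P_c$ is strictly hyperbolic.

Suppose that $P_c(\la p,y\ra,y)\equiv0$ for such a $c$. By continuity, $\la p,y\ra=t_j(y)$ for one fixed $j$ and all $y$. Since $t_j(\omega y)=t_j(y)$, this forces $p=0$. The point $p=(1-s)x+s\s x$ vanishes for at most one value of $s$. Hence Theorem \ref{thm:hyp} applies for almost every $(s,c)$ in \eqref{eq:main}.

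The choice of $n$ gives $0<b<2$ and $\g+2-2n\ge0$. By Theorem \ref{thm:hyp} and \eqref{eq:zeros}, $M_{p,c}$ is integration against a probability measure on the closed unit disk. By Lemma \ref{lem:product}, its transform of order $\g+2$ is
$$
 \ell_p^{-(\g+2-2n)}\big(\ell_p^{\,b-2}P_c^{-b/k}\big)^n=\ell_p^{-2}P_c^{-a}.
$$
Furthermore,
$$
 \int_0^1\ell_{(1-s)x+s\s x}^{-2}\,\dd s=\ell_x^{-1}\ell_{\s x}^{-1}.
$$
So the right side of \eqref{eq:main} is integration against a probability measure whose transform of order $\g+2$ is the right side of \eqref{eq:G2}, that is, $G_{\g+2}(x)$. This proves \eqref{eq:main} for polynomials, and hence for all continuous functions.

If $\mu=0$ and $x^k\in\RR$, then $\beta_{x^k}$ is the point mass at $x^k$. By \eqref{eq:G1} and \eqref{eq:factor}, $G_{\g+1}(x)=\ell_x^{-1}\prod_{j=0}^{k-1}\ell_{\omega^jx}^{-\l}$. Formula \eqref{eq:mirror} now follows from Lemma \ref{lem:product}.
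\end{proof}

The second theorem uses a determinantal representation of $P_c$ by a cyclic weighted shift. Such representations exist for hyperbolic forms with cyclic symmetry in general \cite{LP}. In our case one can be written down.

\begin{proof}[Proof of Theorem \ref{thm:elem}]
Let $H$ be the Hermitian $k\times k$ matrix with $v^*Hv=\la q_c(v),y\ra$, and let $M=tI-H$. Put $\Pi_j:=2^{-j}|y|^jU_j(t/|y|)$, where $U_j$ is the Chebyshev polynomial of the second kind. This is the determinant of a Hermitian tridiagonal matrix of size $j$ with diagonal entries $t$ and off-diagonal entries of modulus $|y|/2$. In particular, deleting the row and the column of index $0$ from $M$ leaves a matrix with determinant $\Pi_{k-1}$.

We expand $\det M$ along the index $0$. Since $d_c^2+|c|^2/d_c^2=2$ and $T_k(\tau)=\tau U_{k-1}(\tau)-U_{k-2}(\tau)$, we get
$$
 \det M=t\,\Pi_{k-1}-\tfrac12|y|^2\,\Pi_{k-2}-2^{1-k}\la c,y^k\ra=P_c(t,y).
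$$
Hence $M$ is positive definite for $t>|y|$. Integrating first over $v_1,\dots,v_{k-1}$ gives
$$
 \int_{\CC^k}|v_0|^{2a-2}e^{-v^*Mv}\,\dd v=\pi^k\,\Gamma(a)\,\Pi_{k-1}^{-1}\Big(\frac{P_c}{\Pi_{k-1}}\Big)^{-a}.
$$
In polar coordinates, this says that the image under $q_c$ of the normalized measure $|v_0|^{2a-2}\dd v$ on $\SS^{2k-1}$ has transform $P_c^{-a}\,\Pi_{k-1}^{a-1}$ of order $k+a-1$.

Next, $\Pi_{k-1}=\prod_{j=1}^{k-1}(t-|y|\cos\frac{j\pi}k)$. Let $\eta$ have density proportional to $(1-|\eta|^2)^{a-5/2}$ on $B$, which is integrable since $a>3/2$. Its projection onto any unit vector has the law $w_{a-1}$. By \eqref{eq:Dir}, the law of $\cos(\frac{j\pi}k)\eta$ has transform $(t^2-|y|^2\cos^2\frac{j\pi}k)^{1-a}$ of order $2a-2$. For $j=k/2$ this law is the point mass at $0$, which has transform $t^{1-a}$ of order $a-1$. The product of these $N$ transforms is $\Pi_{k-1}^{1-a}$.

By Lemma \ref{lem:product}, the measure in the theorem has transform $\ell_x^{-1}\int P_c^{-a}\,\dd\beta_{x^k}(c)$ of order $1+(k+a-1)+(k-1)(a-1)=\g+1$. By \eqref{eq:G1}, this is $G_{\g+1}(x)$.
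\end{proof}

The same proof gives a formula for $a=1$, in which the variables $\eta_j$ and $u_2,\dots,u_{N+1}$ are absent.

\section{Ridge functions and a product formula}

For a function of a single linear form, the weight $\Omega$ is not needed. Indeed, \eqref{eq:G1}, \eqref{eq:zeros} and \eqref{eq:Dir} give the following. For the exponential function, formulas of this kind are in \cite{DL}.

\begin{cor}\label{cor:ridge}
Let $f$ be continuous on $\RR$, let $|x|=|y|=1$, and let $\cos\psi_c=\la c,y^k\ra$. Then
$$
 V[f(\la\cdot,y\ra)](x)=\int\!\!\int_{T^k}f\Big(u_0\la x,y\ra+\sum_{j=1}^ku_j\cos\frac{\psi_c+2\pi j}k\Big)\dd\nu_{(1,a,\dots,a)}(u)\,\dd\beta_{x^k}(c).
$$
\end{cor}

Suppose that $\mu=0$ and $y^k$ is real. Then $\la c,y^k\ra=\la x^k,y^k\ra$ on the support of $\beta_{x^k}$, so the $k$ cosines are the numbers $\la\omega^jx,y\ra$. One of them equals $\la x,y\ra$. Merging the two corresponding coordinates produces the measure $\nu_{(\l+1,\l,\dots,\l)}$, and we recover \cite[Theorem 1.1]{X}.

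Finally, let $\mu=0$, and let $p_m$ be the orthonormal polynomials for the probability measure proportional to $|U_{k-1}(t)|^{2\l}(1-t^2)^{\l-1/2}\dd t$ on $[-1,1]$. These are sieved Gegenbauer polynomials. For $x=e^{\i\theta}$ and $y=e^{\i\varphi}$, the reproducing kernel of the $h$-harmonics of degree $m$ is $\frac{m+k\l}{k\l}V[C_m^{k\l}(\la\cdot,y\ra)](x)$, where $C_m^{k\l}$ is the Gegenbauer polynomial. Its even part in $\varphi$ is $p_m(\cos\theta)p_m(\cos\varphi)$; see \cite[Sections 2 and 4]{X}. Corollary \ref{cor:ridge} therefore gives
\begin{align*}
 p_m(\cos\theta)p_m(\cos\varphi)=\frac{m+k\l}{2k\l}\sum_\pm\int_{-1}^1\int_{T^k}&C_m^{k\l}\Big(u_0\cos(\theta\pm\varphi)+\sum_{j=1}^ku_j\cos\frac{\psi_v+2\pi j}k\Big)\\
 &\times(1\pm v)\,\dd\nu_{(1,\l,\dots,\l)}(u)\,\dd w_\l(v),
\end{align*}
where $\cos\psi_v=\cos k\theta\cos k\varphi+v\sin k\theta\sin k\varphi$. The case $\varphi=0$ is the formula in \cite[Section 7]{X}.

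\end{document}
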